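\documentclass[final]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{lemma}{\textbf{Lemma}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Asymptotically Exact Characterizations and Optimal Separation Factors for the Gaussian Source Broadcast Distortion Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian source is sent over a $K$-user Gaussian broadcast channel with $b$ channel uses per sample. Tian, Diggavi and Shamai located the distortion region within a factor $K$, or $2^k$ at the $k$-th user, by comparing it with source-channel separation. We reduce the factor to $1+o(1)$, for every $K$ and $b$, when the signal to noise ratios are high and far apart. Under bandwidth compression, one code brings all users within a factor $1+\epsilon$ of their point-to-point optima, and the spacing this requires does not depend on the number of users. Under bandwidth expansion, the normalized reciprocal distortions fill the nonnegative part of the unit $\ell_{1/(b-1)}$ ball. These results also settle how much separation can lose. Factors $c_1,\ldots,c_K$ are valid for all powers and noise levels if and only if $\sum_k c_k^{-1/\min(b,1)}\leq 1$. In particular, the best common factor is exactly $K^{\min(b,1)}$.
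\end{abstract}

\begin{IEEEkeywords}
Bandwidth mismatch, Gaussian broadcast channel, hybrid digital-analog coding, source-channel separation.
\end{IEEEkeywords}

\section{Introduction}

Separating source coding from channel coding costs nothing on a point-to-point link, but it does on a broadcast channel. For a Gaussian source on a Gaussian broadcast channel with matched bandwidths, uncoded transmission is optimal for all users at once \cite{Goblick}, and separation is not. With mismatched bandwidths the distortion region is unknown.

Most of the work on this problem concerns two users. Hybrid digital-analog codes were developed in \cite{Mittal,RFZ,PPR}. Reznic, Feder and Zamir \cite{RFZ} also gave an outer bound, which their code meets in a limit of high signal to noise ratio (SNR). For $K$ users, Tian, Diggavi and Shamai \cite{TDS} extended this outer bound and showed that separation is within a factor $K$ of the optimum at every user, and within $2^k$ at the $k$-th user. Related comparisons for networks and other sources appear in \cite{ACT,TCDS}, and more general outer bounds in \cite{KC,YLL}. Yu, Li and Li \cite{YLLc} proved that the bound of \cite{TDS} reduces to the point-to-point bound under bandwidth compression. They also conjectured that under mismatch no code attains it. It was thus left open how much of the gap in \cite{TDS} is due to separation and how much to the outer bound.

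In this work we show that the gap is entirely due to separation when the SNRs are high and far apart. We construct codes that meet the outer bound within a factor tending to one, for any number of users and any bandwidth ratio. To our knowledge this is the first characterization with a vanishing gap for $K\geq3$ under mismatch; no novelty is claimed for the two-user asymptotics. The codes then yield the exact set of factors for which the theorem of \cite{TDS} is true.

Two constructions are used. For expansion, digital refinements alternate with layers in which a quantizer codeword is itself the channel input, a device familiar from \cite{LT,WNC}. One user treats such a layer as an analog signal, and the stronger users decode and remove it. Each layer loses a little, and the losses add up. For compression we avoid this accumulation by making the decoders continuous at all scales below a single digital layer. Part of the source is read through the zigzag map that forms one coordinate of Peano's curve \cite{Peano}, and the rest through smooth Gaussian random fields. The idea of compressing bandwidth with space-filling curves goes back to Shannon \cite{Shannon49}, and our encoder is a likelihood encoder in the sense of \cite{SCP}. The main task is to show that the zigzag has enough well separated preimages, at every scale, for the fields to cover the source with almost no loss of rate.

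Section \ref{sec:def} defines the problem and recalls the tools we need. The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}. Section \ref{sec:general} treats general broadcast channels, and Section \ref{sec:conc} lists what remains open.

\section{Problem Definition and Review}
\label{sec:def}

The source block $S\in\mathbb{R}^m$ has independent $\mathcal{N}(0,1)$ entries. The encoder produces an input $X\in\mathbb{R}^n$, and user $k$ observes $Y_k=X+Z_k$, where $Z_k\sim\mathcal{N}(0,N_kI_n)$ and $N_1\geq\cdots\geq N_K>0$. We put $N_{K+1}=0$ and $\Delta N_k=N_k-N_{k+1}$. Logarithms are natural, and $K\geq2$.

\begin{definition}
A vector $D\in(0,\infty)^K$ is achievable with power $P$ and bandwidth ratio $b$ if, for every $\epsilon>0$ and all large $m$, there is a code with $n\leq bm$, $\E\|X\|^2\leq nP$, and reconstructions $\hat S_k(Y_k)$ satisfying
\[
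\E\|S-\hat S_k\|^2\leq m(D_k+\epsilon),\qquad k=1,\ldots,K.
\]
The set of achievable vectors is denoted by $\cD$.
\end{definition}

Because the channel is degraded, an achievable vector stays achievable when each $D_k$ is replaced by $\min(1,D_1,\ldots,D_k)$. The point-to-point bound is
\begin{equation}
D_k\geq(1+P/N_k)^{-b}.\label{eq:p2p}
\end{equation}
Uncoded transmission attains it for all users when $b=1$.

Let $C_k$ be the total rate per channel use that user $k$ decodes. The capacity region \cite{Bergmans}, in the form used in \cite{TDS}, consists of all $0\leq C_1\leq\cdots\leq C_K$ with
\begin{equation}
\sum_{k=1}^K\Delta N_k\,e^{2C_k}\leq P+N_1.\label{eq:cap}
\end{equation}
The source is successively refinable \cite{EC}. Hence the region $\hat\cD$ achieved by separation consists of all $D$ with $D_k\geq e^{-2bC_k}$ for some such $(C_k)$. Every $D\in\hat\cD$ satisfies
\begin{equation}
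\sum_{k=1}^K\Delta N_k\,D_k^{-1/b}\leq P+N_1.\label{eq:sep}
\end{equation}

The following outer bound is the only result of \cite{TDS} that we use.

\begin{lemma}[{\cite[Theorem 2 and Section V]{TDS}}]
\label{lem:tds}
Suppose that $1\geq D_1\geq\cdots\geq D_K>0$ is achievable, and let $\tau_1\geq\cdots\geq\tau_K=0$. Then separation achieves the distortions
\begin{equation}
\frac{D_1+\tau_1}{1+\tau_k}\prod_{j=2}^k\frac{D_j+\tau_j}{D_j+\tau_{j-1}},\qquad k=1,\ldots,K.\label{eq:tds}
\end{equation}
This also holds on any memoryless broadcast channel, where separation means a successive refinement code followed by a channel code in which user $k$ decodes the first $k$ messages.
\end{lemma}

Two standard facts will be used for achievability. First, if $u$ is uniform on the unit sphere of $\mathbb{R}^m$, $e$ is a unit vector and $0<\mu<1$, then \cite{Shannon59}
\begin{equation}
\Pr\{\langle u,e\rangle\geq\sqrt{1-\mu}\}=\mu^{m/2}e^{o(m)}.\label{eq:sphere}
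\end{equation}
Second, it suffices to find random codes for which $\|X\|^2\leq nP$ and $\|S-\hat S_k\|^2\leq m(D_k+o(1))$ hold with high probability, meaning with probability tending to one as $m\to\infty$. Indeed, fix a realization of the code that retains this property. Send zero whenever the power is exceeded, and project each reconstruction onto the ball of radius $2\sqrt m$. By the Cauchy--Schwarz inequality, the exceptional event then contributes $o(m)$ to the expected squared error.

\section{Main Results for Gaussian Broadcast Channels}
\label{sec:main}

Put $N_0=P$, and measure the spacing of the channel by
\[
\eta_k=\frac{N_k}{N_{k-1}},\qquad\eta=\max_{1\leq k\leq K}\eta_k,\qquad H=\sum_{k=1}^K\eta_k.
\]
Let $d_k=(N_k/P)^b$, and define
\[
\cA=\begin{cases}
\{D:\ D_k\geq d_k\text{ for all }k\},&b\leq1,\\[3pt]
\{D:\ \sum_k(d_k/D_k)^{1/(b-1)}\leq1\},&b>1.
\end{cases}
\]
For $\gamma>0$ we write $\gamma\cA=\{\gamma D:D\in\cA\}$.

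\begin{theorem}
\label{thm:region}
The following hold for every number of users.

(a) Let $b<1$ and $0<\epsilon\leq1/2$. If $\eta^{b(1-b)}\leq(b\epsilon/60)^{16}$, then
\[
e^{\epsilon}\cA\subseteq\cD\subseteq(1+\eta)^{-b}\cA.
\]

(b) Let $b>1$. If $H\leq1/4$, then
\[
e^{3\sqrt H}\cA\subseteq\cD\subseteq e^{-2bH}\cA.
\]
\end{theorem}

For $b=1$, uncoded transmission gives $\cA\subseteq\cD\subseteq(1+\eta)^{-1}\cA$. So for fixed $K$ and any $b$, the whole region is determined up to a factor $1+o(1)$ as $\eta\to0$. This covers, for example, all SNRs of the form $P/N_k=P^{\alpha_k}$ with $0<\alpha_1<\cdots<\alpha_K$ and $P\to\infty$. Part (a) says more: one fixed ratio between consecutive SNRs suffices, however many users there are.

The second theorem holds with no assumption on the SNRs.

\begin{theorem}
\label{thm:factors}
Fix $K$ and $b>0$. For positive numbers $c_1,\ldots,c_K$, the following are equivalent.
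\begin{enumerate}
\item[(i)] $\sum_{k=1}^Kc_k^{-1/\min(b,1)}\leq1$.
\item[(ii)] For all $P,N_1,\ldots,N_K$ and all $D\in\cD$, we have $(c_1D_1,\ldots,c_KD_K)\in\hat\cD$.
\item[(iii)] For all $P,N_1,\ldots,N_K$ and all $D\in\cD$,
\[
\sum_{k=1}^K\Delta N_k\,(c_kD_k)^{-1/b}\leq P+N_1.
\]
\end{enumerate}
\end{theorem}

The outer bounds in the main theorem of \cite{TDS} are statement (iii) with $c_k=K$ and with $c_k=2^k$. Theorem \ref{thm:factors} gives their optimal form.

\begin{corollary}
The smallest factor that is valid for all users and all Gaussian broadcast channels is $K^{\min(b,1)}$. The factors $2^k$ can be replaced by $(k(k+1))^{\min(b,1)}$.
\end{corollary}

Thus the factor $K$ cannot be lowered for any $b\geq1$, and it can be lowered for every $b<1$.

\section{Proof of the Main Results for Gaussian Broadcast Channels}
\label{sec:proof}

We prove the two inner bounds first, then the outer bounds, and finally combine them. Throughout, $n=\lfloor bm\rfloor$, and limits of random quantities are in probability as $m\to\infty$ with the channel fixed.

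\subsection{An Inner Bound for Bandwidth Expansion}
\label{sec:exp}

Let $b>1$, $H\leq1/4$ and $D\in\cA$. We show that $e^{3\xi}D\in\cD$, where $\xi=\sqrt H$.

\emph{Quantizers.} A quantizer with ratio $\lambda\in(0,1)$ and rate $R>\frac12\log(1/\lambda)$ consists of $\lceil e^{mR}\rceil$ independent uniform unit vectors $u_i\in\mathbb{R}^m$. Let $E$ be an independent input with $\|E\|^2/m\to v>0$. The quantizer selects the first index $I$ with $\langle u_I,E\rangle\geq\sqrt{1-\lambda}\,\|E\|$, or $I=1$ if there is none. By (\ref{eq:sphere}),
\[
\langle u_I,E\rangle/\|E\|\to\sqrt{1-\lambda}.
\]
So the residual $E'=E-\sqrt{mv(1-\lambda)}\,u_I$ satisfies $\|E'\|^2/m\to\lambda v$. Given $(E,I,u_I)$, each other codeword is either uniform or uniform outside a cap smaller than a hemisphere. Its density with respect to the uniform law is therefore at most $2$.

The encoder passes $S$ through $2K$ independent quantizers, each acting on the residual of the previous one. Their order is digital layer $1$, analog layer $1$, digital layer $2$, and so on.

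\emph{Digital layers.} Put $\pi_k=(d_k/D_k)^{1/(b-1)}$, and define $C_0=0$ and
\begin{equation}
e^{2C_k}=1+\sum_{j\leq k}\pi_jP/N_j.\label{eq:rates}
\end{equation}
Then $\sum_k\Delta N_ke^{2C_k}=N_1+P\sum_j\pi_j$, so (\ref{eq:cap}) holds. Digital layer $k$ has rate slightly below $(b-1)(C_k-C_{k-1})$ and ratio slightly above $e^{-2(b-1)(C_k-C_{k-1})}$. The indices are sent over the last $n-m$ channel uses with an independent random superposition code. With high probability the power constraint holds on these uses, and user $k$ recovers the first $k$ indices. The slack in the ratios is arbitrarily small, and we suppress it below.

\emph{Analog layers.} Put $p_0=P$ and $p_k=\xi N_k$. Then $N_k/p_{k-1}\leq\xi\leq1/2$ for every $k$. Define
\[
\lambda_k=\frac{p_k+N_{k+1}}{p_{k-1}},\qquad\mu_k(N)=\frac{p_k+N}{p_{k-1}+N}.
\]
Since $N_{k+1}\leq\xi^2N_k$,
\begin{equation}
\lambda_k+\mu_k(N_k)\leq(1+\xi)^2N_k/p_{k-1},\label{eq:lm}
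\end{equation}
and $\lambda_k\leq(\xi+\xi^2)\xi<1$. Analog layer $k$ has ratio $\lambda_k$. For $k<K$ we have $\mu_k(N_{k+1})<\lambda_k$, so its rate $R_k$ can be chosen with
\begin{equation}
\tfrac12\log(1/\lambda_k)<R_k<\tfrac12\log(1/\mu_k(N_{k+1})).\label{eq:Rk}
\end{equation}
For $k=K$ only the first inequality is imposed.

Let $u^{(k)}$ be the codeword selected in analog layer $k$, and let $\Theta_1,\ldots,\Theta_K$ be independent uniformly random orthogonal matrices. The first $m$ channel uses carry $X_1+\cdots+X_K$, where
\[
X_k=\sqrt{m(p_{k-1}-p_k)}\,\Theta_ku^{(k)}.
\]
The $X_k$ are independent and uniform on spheres, so the power tends to $P-p_K<P$.

\emph{Decoding.} Consider a user with noise $Z$ of variance $N$ who has removed $X_1,\ldots,X_{k-1}$. It can form
\[
\Theta_k^{\mathsf T}(X_k+\cdots+X_K+Z)=\sqrt{m(p_{k-1}-p_k)}\,u^{(k)}+Z'.
\]
Here $Z'$ is rotation invariant and independent of the source and all quantizers, and $\|Z'\|^2/m\to p_k+N$. Let $r$ be the unit vector in the direction of this observation, and let $E$ be the input of analog layer $k$. Then
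\begin{align*}
\langle r,u^{(k)}\rangle&\to\sqrt{1-\mu_k(N)},\\
\langle r,E\rangle/\|E\|&\to\sqrt{(1-\lambda_k)(1-\mu_k(N))}.
\end{align*}
Suppose $N\leq N_{k+1}$. By (\ref{eq:sphere}), (\ref{eq:Rk}), the density bound above and a union bound, $u^{(k)}$ is with high probability the codeword most correlated with $r$. By induction, user $k$ decodes analog layers $1,\ldots,k-1$.

User $k$ therefore knows $S-E$, where $E$ is the input of analog layer $k$. The limit of $\|E\|^2/m$ is
\[
v=e^{-2(b-1)C_k}\prod_{j<k}\lambda_j,
\]
and
\[
\prod_{j<k}\lambda_j=\frac{p_{k-1}}{P}\prod_{j<k}\Big(1+\frac{\eta_{j+1}}{\xi}\Big)\leq e^{\xi}\,\frac{p_{k-1}}{P}.
\]
The user estimates $E$ by $\sqrt{mv(1-\lambda_k)(1-\mu_k(N_k))}\,r$. The squared error per sample tends to a limit that is at most $v(\lambda_k+\mu_k(N_k))$. By (\ref{eq:lm}) and (\ref{eq:rates}), this is at most
\[
e^{3\xi}\frac{N_k}{P}\Big(\frac{\pi_kP}{N_k}\Big)^{-(b-1)}=e^{3\xi}D_k.
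\]

\subsection{An Inner Bound for Bandwidth Compression}
\label{sec:comp}

Let $b<1$, and scale the channel so that $P=1$. Then $d_k=N_k^b$ and $d_0=1$. Put $\delta=b\epsilon/30$ and $\Gamma=e^{26\delta/b}$, so that $\delta\leq1/60$ and $\Gamma<2$. The hypothesis of Theorem \ref{thm:region}(a) reads
\begin{equation}
\eta^{b(1-b)}\leq(\delta/2)^{16}.\label{eq:hyp}
\end{equation}
In particular, $\eta^b$ and $\eta^{1-b}$ are both at most $(\delta/2)^{16}$. We show that $e^{30\delta/b}(d_1,\ldots,d_K)\in\cD$.

Split the source as $S=(S_A,S_B)\in\mathbb{R}^n\times\mathbb{R}^l$, where $l=m-n$. The analog part of the input will be a preimage of $S_A$ under a many-to-one Lipschitz map. The choice among the preimages will describe $S_B$.

\emph{1) The zigzag maps.} Let $\bar G_k=\sqrt{\Gamma d_k/N_k}$ and $G_1=\bar G_1$. For $k\geq2$, let $G_k=M_kG_{k-1}$ be the smallest odd multiple of $G_{k-1}$ that is at least $\bar G_k$. Since $\bar G_{k-1}/\bar G_k\leq(\delta/2)^8$, induction gives
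\begin{equation}
\bar G_k\leq G_k\leq(1+\delta)\bar G_k\leq2\sqrt{d_k/N_k}.\label{eq:G}
\end{equation}
For $2\leq k\leq K$, let $a_k$ be the largest integer power of two not exceeding $\delta\sqrt{d_{k-1}}$, and put $h_k=a_k/G_k$. Note that $a_{k+1}\leq a_k/2$, where we set $a_{K+1}=0$.

The multiples of $M_kh_k=a_k/G_{k-1}$ cut $\mathbb{R}$ into \emph{cells} of level $k$. Each cell consists of $M_k$ \emph{sweeps} of length $h_k$. Each sweep of level $k$ is in turn a union of cells of level $k+1$.

Let $f_1(x)=G_1x$. Inductively, $f_{k-1}$ maps each cell of level $k$ affinely onto a dyadic interval of length $a_k$. Define $f_k$ to agree with $f_{k-1}$ at the endpoints of the cell, and to map each sweep of the cell affinely onto that same interval, in alternating directions. This is consistent because $M_k$ is odd. The function $f_k$ is continuous and has slope $\pm G_k$.

Fix a real $s$ that is not a dyadic rational, and digits $w=(w_2,\ldots,w_K)$ with $1\leq w_k\leq M_k$. Let $x_1=s/G_1$. Given $x_{k-1}$, take the cell of level $k$ that contains it, and let $x_k$ be the solution of $f_k(x_k)=s$ in the $w_k$-th sweep of that cell. Put $x(s,w)=x_K$. For $k<K$, the points $x_k$ and $x_K$ lie in the same cell of level $k+1$. Hence
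\begin{equation}
|f_k(x(s,w))-s|\leq a_{k+1},\qquad k=1,\ldots,K.\label{eq:track}
\end{equation}

The next lemma, proved in the Appendix, says that two random preimages are rarely close.

\begin{lemma}
\label{lem:pairs}
Let $s\sim\mathcal{N}(0,1)$, and let $w,w'$ be uniform digit strings, all three independent. For $2\leq k\leq K$ and $u>0$,
\[
\E\,e^{-|x(s,w)-x(s,w')|/u}\leq\frac{G_1}{G_k}\Big(1+\frac{8u}{h_k}\Big).
\]
\end{lemma}

These maps are applied to vectors coordinatewise. Let $\mathcal{W}$ be the set of arrays consisting of one digit string for each of the $n$ coordinates. Take $W,W'$ independent and uniform on $\mathcal{W}$, and put
\[
T=\|x(S_A,W)-x(S_A,W')\|/\sqrt n.
\]
If $T\leq t$, the $\ell_1$ distance between the two vectors is at most $nt$. So Markov's inequality gives
\begin{equation}
\Pr\{T\leq t\}\leq\Big[e^{t/u}\Big(1+\frac{8u}{h_k}\Big)\frac{G_1}{G_k}\Big]^n.\label{eq:T}
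\end{equation}

\emph{2) The random fields.} Put $v_k=d_k-d_{k+1}$ for $0\leq k<K$, and $v_K=d_K$. These numbers sum to one. For $1\leq k<K$ let
\[
\sigma_k^2=\frac{d_kN_{k+1}}{\delta^2d_{k+1}},\qquad\rho_k(t)=e^{-t^2/\sigma_k^2},
\]
and set $\rho_0\equiv1$ and $\rho_K\equiv0$. By (\ref{eq:G}) and the choice of $a_k$,
\begin{equation}
\delta^2\sigma_{k-1}/4\leq h_k\leq\delta^2\sigma_{k-1},\qquad k=2,\ldots,K.\label{eq:hs}
\end{equation}

Let $J=\lceil e^{10\delta m}d_1^{-l/2}\rceil$. For $1\leq i\leq J$ and $0\leq k<K$, draw independent random functions $\Phi_{i,k}:\mathbb{R}^n\to\mathbb{R}^l$. The $l$ coordinates of $\Phi_{i,k}$ are independent centered Gaussian fields with covariance
\[
v_k\,\rho_k(\|x-x'\|/\sqrt n).
\]
These fields have continuous versions, and $\Phi_{i,0}$ is constant.

\emph{3) The encoder.} We first define an auxiliary law $\mathbb{Q}$. Under $\mathbb{Q}$, the fields, $S_A$, a uniform index $I\in\{1,\ldots,J\}$ and a uniform $W\in\mathcal{W}$ are independent. Put
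\[
X_A=x(S_A,W),\qquad V_k=\Phi_{I,k}(X_A)\quad(0\leq k<K).
\]
Draw an independent $V_K\sim\mathcal{N}(0,v_KI_l)$, and set $S_B=\sum_{k=0}^KV_k$. Then $V_0,\ldots,V_K$ are independent, $V_k\sim\mathcal{N}(0,v_kI_l)$, and $V=(V_0,\ldots,V_K)$ is independent of $(S_A,I,W)$.

Under the true law $\mathbb{P}$, the source is independent of the fields. The encoder draws $(I,W)$ from its conditional $\mathbb{Q}$-distribution given the source and the fields.

\begin{lemma}
\label{lem:cover}
The total variation distance between $\mathbb{P}$ and $\mathbb{Q}$ tends to zero as $m\to\infty$.
\end{lemma}

\begin{IEEEproof}
Let $\varphi_v$ be the density of $\mathcal{N}(0,vI_l)$. The likelihood ratio $\Lambda=d\mathbb{Q}/d\mathbb{P}$ equals
\[
\frac{1}{J|\mathcal{W}|}\sum_{i,w}\frac{\varphi_{v_K}\big(S_B-\sum_{k<K}\Phi_{i,k}(x(S_A,w))\big)}{\varphi_1(S_B)}.
\]
Let $\Lambda_0$ be the contribution of the terms with $i=I$. Under $\mathbb{Q}$, each ratio with $i\neq I$ has conditional mean one given $(S_A,I,W,V)$. Jensen's inequality therefore gives
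\[
\E_{\mathbb{P}}\sqrt\Lambda=\E_{\mathbb{Q}}\Lambda^{-1/2}\geq\E_{\mathbb{Q}}\big(1+\E_{\mathbb{Q}}[\Lambda_0|V]\big)^{-1/2}.
\]
The total variation distance is at most $(1-(\E_{\mathbb{P}}\sqrt\Lambda)^2)^{1/2}$. So it suffices to prove that $\E_{\mathbb{Q}}[\Lambda_0|V]\to0$ in probability.

Condition on $(S_A,I,W,V)$, and let $x'$ be at distance $t\sqrt n$ from $X_A$. The vectors $\Phi_{I,k}(x')$ are then independent Gaussians with means $\rho_k(t)V_k$ and variances $v_k(1-\rho_k(t)^2)$ per coordinate. The conditional mean of the corresponding numerator is thus $\varphi_{v(t)}(\mu(t))$, where
\[
\mu(t)=\sum_{k=1}^K(1-\rho_k(t))V_k,\quad v(t)=\sum_{k=1}^Kv_k(1-\rho_k(t)^2).
\]
Maximizing over the variance shows that $\varphi_v(\mu)\leq(2\pi e\|\mu\|^2/l)^{-l/2}$ for every $v$.

With high probability, the Gram matrix of the vectors $V_k/\sqrt{lv_k}$ has all its eigenvalues in $[e^{-\delta},1+\delta]$. On this event $\|S_B\|^2\leq(1+\delta)l$, and $\|\mu(t)\|^2\geq e^{-\delta}l\psi(t)$ for all $t$, where
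\[
\psi(t)=\sum_{k=1}^Kv_k(1-\rho_k(t))^2.
\]
Since $V$ is independent of $(S_A,I,W)$, on the same event
\begin{equation}
\E_{\mathbb{Q}}[\Lambda_0|V]\leq J^{-1}e^{\delta l}\,\E\,\psi(T)^{-l/2}.\label{eq:L0}
\end{equation}

We bound the last expectation one scale at a time. Put $t_0=\infty$, $t_K=0$, and $t_k=\sigma_k/\delta$ for $1\leq k<K$. If $t\geq t_k$, then $\rho_k(t)\leq\delta^2$, so
\begin{equation}
\psi(t)\geq(1-\delta^2)^3d_k\geq e^{-\delta}d_k.\label{eq:psi}
\end{equation}
Thus the range $T\geq t_1$ contributes at most $e^{\delta l/2}d_1^{-l/2}$.

For $k\geq2$ let $B_k=(G_1/G_k)^nd_k^{-l/2}$. We have $G_1/G_k\leq(N_k/N_1)^{(1-b)/2}$, and $(1-b)n-bl=n-bm>-1$. Hence
\begin{equation}
B_k\leq\sqrt{N_1/N_K}\;d_1^{-l/2}.\label{eq:B}
\end{equation}
Split the range $t_k\leq T<t_{k-1}$ into two parts.

In the first part, $T\leq\delta^2h_k$. By (\ref{eq:T}) with $u=\delta h_k$, this has probability at most $e^{9\delta n}(G_1/G_k)^n$. By (\ref{eq:psi}), it contributes at most $e^{9\delta n+\delta l/2}B_k$.

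In the second part, $\delta^2h_k<T<t_{k-1}$. By (\ref{eq:hs}), $T/\sigma_{k-1}\geq\delta^4/4$, so $1-\rho_{k-1}(T)\geq\delta^8/32$. With $\beta=(2/\delta)^{16}$, this gives
\[
\psi(T)\geq d_{k-1}/\beta\geq d_k/(\beta\eta^b).
\]
Apply (\ref{eq:T}) with $t=u=t_{k-1}$. By (\ref{eq:hs}),
\[
e(1+8t_{k-1}/h_k)\leq100\delta^{-3}\leq\sqrt\beta.
\]
Using $l\geq(1-b)m$ and (\ref{eq:hyp}), the contribution of this part is at most
\[
B_k\,\beta^{n/2}(\beta\eta^b)^{l/2}\leq B_k\big(\beta\eta^{b(1-b)}\big)^{m/2}\leq B_k.
\]

Adding the at most $2K$ contributions and using (\ref{eq:B}), we find that the right side of (\ref{eq:L0}) is at most
\[
2K\sqrt{N_1/N_K}\;e^{9\delta m}d_1^{-l/2}/J\leq2K\sqrt{N_1/N_K}\;e^{-\delta m}.
\]
This tends to zero.
\end{IEEEproof}

The number of users enters the last bound only through a prefactor that does not grow with $m$. This is why the losses at different scales do not accumulate. By Lemma \ref{lem:cover}, the rest of the analysis can be carried out under $\mathbb{Q}$.

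\emph{4) Transmission.} Let $p=e^{4\delta}/G_1^2<1$, and let $u_1,\ldots,u_J$ be independent uniform unit vectors in $\mathbb{R}^n$. As in \cite{Mittal}, a digital codeword is superimposed on the analog signal:
\[
X=\sqrt{n(1-p)}\,u_I+X_A.
\]
By (\ref{eq:track}) with $k=1$, with high probability
\[
\|X_A\|^2/n\leq(1+2\delta)^2/G_1^2<p.
\]
Since $u_I$ is independent of $X_A$, the power constraint holds with high probability.

By (\ref{eq:sphere}), every user recovers $I$ by maximum correlation if the limit of $\frac1n\log J$ is below $\frac12\log\frac{1+N_1}{p+N_1}$. That limit is $\frac{1-b}2\log\frac1{N_1}+\frac{10\delta}b$. On the other hand, $N_1^b\leq\delta/\Gamma$ gives
\[
p+N_1=N_1^{1-b}\big(e^{4\delta}/\Gamma+N_1^b\big)\leq N_1^{1-b}e^{5\delta}/\Gamma,
\]
and $\frac12\log(\Gamma e^{-5\delta})=13\delta/b-5\delta/2>10\delta/b$. So the condition holds.

\emph{5) Reconstruction.} User $k$ subtracts the digital codeword and outputs
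\[
\hat S_A=f_k(X_A+Z_k),\qquad\hat S_B=\sum_{j=0}^{k-1}\Phi_{I,j}(X_A+Z_k).
\]
The map $f_k$ is $G_k$-Lipschitz. By (\ref{eq:G}) and (\ref{eq:track}), with high probability
\begin{align*}
\|S_A-\hat S_A\|/\sqrt n&\leq G_k\sqrt{N_k}+a_{k+1}+o(1)\\
&\leq(1+2\delta)\sqrt{\Gamma d_k}+o(1).
\end{align*}
Given $(S_A,I,W,Z_k)$, the coordinates of $S_B-\hat S_B$ are independent centered Gaussians with variance
\[
d_k+2\sum_{j=1}^{k-1}v_j\big(1-\rho_j(\|Z_k\|/\sqrt n)\big).
\]
Use $1-e^{-x}\leq x$, and note that $d_j/N_j$ at least doubles with each step in $j$. The limit of this variance is then at most
\[
d_k+2\delta^2N_k\sum_{j=2}^k\frac{d_j}{N_j}\leq(1+4\delta^2)d_k.
\]
Both parts of the source thus have distortion at most $e^{4\delta}\Gamma d_k\leq e^{30\delta/b}d_k=e^\epsilon d_k$, as required.

\subsection{An Outer Bound}

A suitable choice of the parameters turns Lemma \ref{lem:tds} into a linear condition.

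\begin{lemma}
\label{lem:linear}
Suppose that $1\geq D_1\geq\cdots\geq D_K>0$ is achievable on a memoryless broadcast channel. If $0=r_0<r_1\leq\cdots\leq r_K$ and
\begin{equation}
\sum_{k=1}^KD_k(r_k-r_{k-1})\leq1,\label{eq:linear}
\end{equation}
then separation achieves $(1/r_1,\ldots,1/r_K)$. In particular, it achieves $(c_1D_1,\ldots,c_KD_K)$ whenever $\sum_k1/c_k\leq1$.
\end{lemma}

\begin{IEEEproof}
Increase $r_K$ until (\ref{eq:linear}) is an equality, and put
\[
\tau_k=\frac1{r_k}\Big(1-\sum_{j\leq k}D_j(r_j-r_{j-1})\Big).
\]
Then $\tau_1\geq\cdots\geq\tau_K=0$ and $D_1+\tau_1=1/r_1$. For $j\geq2$,
\[
r_j(D_j+\tau_j)=r_{j-1}(D_j+\tau_{j-1}).
\]
So (\ref{eq:tds}) telescopes to $1/(r_k(1+\tau_k))\leq1/r_k$.

For the last claim take $r_k=\max_{j\leq k}1/(c_jD_j)$. Then $D_k(r_k-r_{k-1})\leq1/c_k$ and $1/r_k\leq c_kD_k$.
\end{IEEEproof}

We can now prove that (i) implies (ii) in Theorem \ref{thm:factors}. For $b\geq1$, replace each $D_k$ by $\min(1,D_1,\ldots,D_k)$ and apply Lemma \ref{lem:linear}.

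For $b<1$, apply the case $b=1$ to uncoded transmission, with the factors $c_k^{1/b}$. This gives rates in the capacity region such that
\[
e^{-2C_k}\leq c_k^{1/b}(1+P/N_k)^{-1}.
\]
By (\ref{eq:p2p}), $e^{-2bC_k}\leq c_kD_k$ for every $D\in\cD$.

Finally, (ii) implies (iii) by (\ref{eq:sep}).

\subsection{The Characterizations and the Optimal Factors}

\begin{IEEEproof}[Proof of Theorem \ref{thm:region}]
The inner bounds were proved in Sections \ref{sec:exp} and \ref{sec:comp}. The outer bound in (a) follows from (\ref{eq:p2p}).

For (b), let $D\in\cD$, $\pi_k=(d_k/D_k)^{1/(b-1)}$ and $\Sigma=\sum_k\pi_k$. The factors $c_k=\Sigma/\pi_k$ satisfy (i), hence (iii), which reads
\[
\Sigma^{-1/b}\sum_{k=1}^K\frac{\Delta N_k}{N_k}\,\pi_k\leq1+\eta_1.
\]
Therefore
\[
\Sigma^{(b-1)/b}\leq\frac{1+\eta_1}{1-\max_{k\geq2}\eta_k}\leq e^{2H}.
\]
Since $\Sigma^{b-1}D\in\cA$, it follows that $e^{2bH}D\in\cA$.
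\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:factors}]
It remains to show that (iii) implies (i). Take $P=1$ and $N_k=\eta^k$, and let $\eta\to0$. Then $\Delta N_k/N_k\to1$ and $P+N_1\to1$.

If $b\leq1$, Theorem \ref{thm:region}(a), or uncoded transmission when $b=1$, gives achievable distortions $D_k=(1+o(1))d_k$. In the limit, (iii) becomes $\sum_kc_k^{-1/b}\leq1$.

If $b>1$, put $\Sigma=\sum_k1/c_k$ and $\pi_k=1/(c_k\Sigma)$. By Theorem \ref{thm:region}(b), the distortions $D_k=e^{3\sqrt H}d_k\pi_k^{1-b}$ are achievable, and $H=K\eta\to0$. In the limit, (iii) becomes
\[
1\geq\sum_{k=1}^K(\pi_k^{b-1}/c_k)^{1/b}=\Sigma^{1/b}.
\]
\end{IEEEproof}

\section{Gaussian Sources on General Broadcast Channels}
\label{sec:general}

Lemma \ref{lem:linear} does not use the Gaussian form of the channel, so the optimal factors for general channels follow as well. Here the users are numbered so that $1\geq D_1\geq\cdots\geq D_K>0$, and separation has the meaning given in Lemma \ref{lem:tds}.

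\begin{proposition}
Separation achieves $(c_1D_1,\ldots,c_KD_K)$ for every memoryless broadcast channel, every $b$ and every achievable $D$ if and only if $\sum_k1/c_k\leq1$. Moreover, for any achievable $D$, separation achieves $cD$ with
\[
c=K-\sum_{k=2}^K\frac{D_k}{D_{k-1}}\leq1+\log\frac{D_1}{D_K}.
\]
\end{proposition}

\begin{IEEEproof}
Sufficiency is Lemma \ref{lem:linear}. Necessity follows from Theorem \ref{thm:factors} at any one value $b\geq1$. For the second claim, $r_k=1/(cD_k)$ makes (\ref{eq:linear}) an equality, and $1-x\leq\log(1/x)$ gives the stated bound on $c$.
\end{IEEEproof}

If all distortions are at least $d_{\min}$, the loss is therefore at most $1+\log(1/d_{\min})$ for any number of users. The corresponding factor in \cite{TDS} is $4/d_{\min}$.

\section{Concluding Remarks}
\label{sec:conc}

We determined the $K$-user distortion region up to a factor $1+o(1)$ for high and widely spaced SNRs. From this we obtained the exact worst-case loss of separation for every $K$ and $b$.

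The exact region for arbitrary SNRs remains open, and Theorem \ref{thm:region} says nothing about users with comparable noise levels. Under expansion it needs the sum of the ratios $\eta_k$ to be small, and we do not claim that a small maximum suffices, as it does under compression. The spacing required in part (a) is explicit but very large. We have not tried to optimize it, and the best dependence of the gap on the spacing is unknown to us.

\appendix[Proof of Lemma \ref{lem:pairs}]

Write $x=x(s,w)$ and $x'=x(s,w')$. We first show that the position of $x$ within its sweep of level $i$ has density at most $2/h_i$.

If $x_{j-1}$ is uniform on a cell of level $j$ and $w_j$ is independent and uniform, then $x_j$ is uniform on the same cell. Also, shifting $s$ by $a_2$ shifts every $x_j$ by $a_2/G_1$. So if $s$ were uniform modulo $a_2$, then $x$ would be uniform modulo $a_2/G_1$, and hence within its sweep. The Gaussian density is unimodal, so its reduction modulo $a_2\leq1$ is at most $1+a_2/\sqrt{2\pi}\leq2$ times the uniform density. This proves the claim.

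Now condition on $(s,w)$. With probability $G_1/G_k$, the strings $w$ and $w'$ agree through level $k$, and in this case we bound the exponential by one.

Otherwise they first differ at some level $i\leq k$, and $x'$ lies in another sweep of the level-$i$ cell containing $x$. Each such sweep occurs with probability $G_1/G_i$. Let $z$ be the distance of $x$ from the left end of its own sweep. The other sweeps are at distances $z+jh_i$ on the left and $h_i-z+jh_i$ on the right, with $j\geq0$. Averaging over $z$, level $i$ contributes at most
\[
\frac{G_1}{G_i}\cdot2\cdot\frac2{h_i}\int_0^\infty e^{-y/u}\,dy=\frac{4uG_1}{a_i}.
\]
Since $\sum_{i=2}^k1/a_i\leq2/a_k=2/(G_kh_k)$, the lemma follows.

\end{document}
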